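\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cross}{\operatorname{cr}}
\title{Fast Diameter Computation within Split Graphs,\\ without an Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em Must we see the interval structure of a split graph in order to exploit it?}
A split graph is $k$-clique-interval if its clique can be ordered so that every stable vertex is adjacent to a union of at most $k$ intervals. Ducoffe, Habib and Viennot computed the diameter of such graphs in time $\cO(m+2^{\cO(k)}n^{1+\epsilon})$ when the ordering is part of the input, and left open the case where it is not. We remove the need for the ordering and improve the dependence on $k$. Our algorithms are deterministic and compute all eccentricities.
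\begin{itemize}
\item We achieve time $\cO(m+(2+k/d)^{\cO(d)}n^{1+\epsilon})$, where $d\le 2k$ is the VC-dimension of the neighbourhoods of the stable vertices. This is quasi linear for $k=o(\log n)$, and even for $k=n^{o(1)}$ if $d$ is bounded. Under the Orthogonal Vectors conjecture, the exponent $\cO(d)$ cannot be replaced by $o(d)$.
\item For $k\le c\log n$ we achieve time $\cO(m+n^{2-1/\cO(\log c)})$. Under the same conjecture, truly subquadratic time is therefore possible for $k=\cO(\log n)$ and no further.
\end{itemize}
The missing ordering, which is NP-hard to find, is replaced by $\cO(\log n)$ orderings such that any two neighbourhoods consist of at most $8k+1$ intervals in a common one.
\end{abstract}

\section{Introduction}

All graphs are connected and have at least two vertices, and logarithms are binary. One breadth-first search per vertex gives the diameter of a graph. No truly subquadratic algorithm is known even for {\em split graphs} $G=(K\cup S,E)$, where $K$ is a clique and $S$ a stable set. It is thus natural to ask which structural restrictions make these graphs easy.

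We assume that $G$ is given by $K$ and the lists $N(v)$, $v\in S$. We write $n=|K|+|S|$ and $m=\sum_{v\in S}|N(v)|\le |E|$, so the edges of the clique are not counted. {\em Quasi linear} means $\cO((n+m)^{1+\epsilon})$ for every $\epsilon>0$. Constants hidden by $\cO(\cdot)$, including those in exponents, may depend on $\epsilon\in(0,1]$. Call $v\in S$ {\em remote} if $N(v)\cap N(w)=\emptyset$ for some $w\in S$.

\begin{obs}\label{obs:remote}
Given the remote vertices, all eccentricities of $G$ can be computed in linear time.
\end{obs}
\begin{proof}
Since $K$ is a dominating clique, all distances are at most three, with equality exactly for two stable vertices with no common neighbour. So remote vertices have eccentricity three. Any other vertex has eccentricity one if it is universal, and two otherwise.
\end{proof}

The {\em clique-interval number} of $G$ is the least $k\ge1$ for which some ordering of $K$ turns every $N(v)$, $v\in S$, into a union of at most $k$ intervals. Throughout, $k$ denotes this number.

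\paragraph{Related work.}
The parameter $k$ is due to Ducoffe, Habib and Viennot~\cite{DHV21}. Their main result (Theorem~2 there) computes the diameter in time $\cO(m+2^{\cO(k)}n^{1+\epsilon})$, provided that a witnessing ordering is given. They ask what happens without it. They find such an ordering in linear time for $k=1$, but the task is NP-hard already for $k=2$~\cite{GGKS95}.

They also rule out subquadratic time for $k=\omega(\log n)$ under the Strong Exponential-Time Hypothesis, following~\cite{BCH16}. Refutations of that hypothesis were announced in October 2026, whereas the Orthogonal Vectors (OV) conjecture remains open; see the account in~\cite{Chu26}. Their lower bound also holds under the OV conjecture, which is the only hypothesis we use.

Without an ordering, the best bounds we know of for constant $k\ge2$ come from general algorithms for bounded VC-dimension~\cite{DHV20,DKP24,CCG25}. On graphs of distance VC-dimension $\rho$ and bounded diameter, the fastest of these takes randomized time $\tilde\cO(|E|\,n^{1-1/\rho})$~\cite{DKP24}. More is known for graphs of linear neighbourhood complexity. Dreier and Kuske~\cite{DK26} find, in randomized near-linear time, an ordering with $\cO(\log n)$ intervals per neighbourhood, and Bonnet et al.~\cite{BDPST26} compute all distances in time $\cO(n^2)$. These results do not cover our setting, where $s$ clique vertices may carry $\Theta(s^{2k})$ different traces. Moreover, the algorithm of~\cite{DHV21} is exponential in the number of intervals, so it cannot afford an ordering that loses a factor $\log n$.

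\paragraph{Our results.}
Let $d$ be the VC-dimension of $\{N(v)\mid v\in S\}$, or $1$ if that dimension is $0$. Our algorithms are deterministic. They receive no ordering and need not know $k$ or $d$.
\begin{itemize}
\item We compute all eccentricities in time $\cO(m+(2+k/d)^{\cO(d)}n^{1+\epsilon})$ (Theorem~\ref{thm:main}). The factor $(2+k/d)^{\cO(d)}$ is always $2^{\cO(k)}$, so this answers the question of~\cite{DHV21}. For bounded $d$ it is polynomial in $k$, which improves on~\cite{DHV21} even when an ordering is given. The exponent $\cO(d)$ is conditionally optimal (Theorem~\ref{thm:lower}).
\item For $k\le c\log n$ we obtain time $\cO(m+n^{2-1/\cO(\log c)})$ (Theorem~\ref{thm:log}). This settles the range between the upper and lower bounds of~\cite{DHV21}. It matches the best known bound for OV in dimension $c\log n$~\cite{AWY15,CW16}, which is essentially the special case $|K|\le c\log n$.
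\end{itemize}

There are two main ingredients. In Sec.~\ref{sec:diam} we express the disjointness of two unions of intervals as a product of two low-degree polynomials, and we evaluate all these products by range searching. The dimension of the search is then governed by the degree and not by the number of intervals. In Sec.~\ref{sec:orders} we compute a few orderings that together do the work of the hidden one.

Several tools are borrowed. The degree reduction is the one in Smolensky's proof of the Sauer--Shelah lemma~\cite{Smo97}. The polynomials for Theorem~\ref{thm:log} follow Chan and Williams~\cite{CW16}, and Chan~\cite{Cha17} had already combined range trees with OV algorithms for dominance in logarithmic dimension. Reweighting to obtain few crossings goes back to Chazelle and Welzl~\cite{ChW89}; we use it as in boosting by majority~\cite{Fre95}. Spanning trees of small Hamming length were used for matrix products in~\cite{BL01,ABM25} and for diameter in~\cite{DKP24,CCG25}.

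\section{Clique-interval number and related parameters}\label{sec:rel}

\paragraph{Crossings.}
A vertex $v\in S$ {\em crosses} a pair of clique vertices if it is adjacent to exactly one of them. For a tree $T$ on $K$, let $\cross_T(v)$ be the number of its edges crossed by $v$. An ordering $\sigma$ of $K$ is viewed as a path. If $N(v)$ has $j$ maximal intervals in $\sigma$, then
\begin{equation}\label{eq:cross}
2j-2\le\cross_\sigma(v)\le 2j .
\end{equation}
The next fact is standard~\cite{ChW89}.

\begin{lemma}\label{lem:dfs}
If $\sigma$ is a depth-first preorder of a spanning tree $T$ of $K$, then $\cross_\sigma(v)\le2\cross_T(v)$ for every $v\in S$.
\end{lemma}
\begin{proof}
If $v$ crosses two consecutive vertices of $\sigma$, it crosses an edge of the path joining them in $T$. Each edge of $T$ lies on at most two of these paths.
\end{proof}

\paragraph{VC-dimension.}
A set $Y$ is {\em shattered} by a family $\cF$ if every subset of $Y$ equals $B\cap Y$ for some $B\in\cF$. The VC-dimension is the largest size of a shattered set. We have $d\le2k$, because $k$ intervals cannot pick out the points of odd rank among $2k+1$ points~\cite[Proposition~1]{DHV21}. For integers $t,\ell\ge1$ we write
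\[ \Lambda(t,\ell)=(2+t/\ell)^{\ell}. \]

\begin{lemma}\label{lem:Lambda}
The function $\Lambda$ is increasing in both arguments. In particular $\Lambda(k,d)\le(5/2)^{2k}$. Moreover, for $\Lambda=\Lambda(t,\ell)$,
\[ \max\{2^\ell,t+2\}\le\Lambda,\qquad \binom{t+\ell}{\ell}\le\Lambda^3,\qquad \Lambda(t,\ell+1)\le\Lambda^2,\qquad \Lambda(9t,\ell)\le\Lambda^5 . \]
\end{lemma}
\begin{proof}
With $x=t/\ell$, the derivative of $\ln\Lambda$ in $\ell$ is $\ln(2+x)-x/(2+x)$. It is positive, as $\ln(2+x)\ge(1+x)/(2+x)$. The other claims follow from monotonicity, from $\binom{t+\ell}{\ell}\le(e(1+x))^\ell$, and from $2+9x\le(2+x)^5$.
\end{proof}

Note that $\binom{t+\ell}{\ell}$ bounds both the number of subsets of size at most $\ell$ of a $t$-element set and the number of nondecreasing sequences of length at most $\ell$ over $\{1,\dots,t\}$.

\paragraph{Neighbourhood complexity.}
For $S'\subseteq S$, let $\pi(S')$ be the number of distinct sets $N(x)\cap S'$ with $x\in K$. We call $G$ {\em $\gamma$-linear} if $\pi(S')\le\gamma|S'|$ for every nonempty $S'$. Nothing is required of the traces on subsets of $K$.

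\begin{obs}\label{obs:linear}
$G$ is $(2k+1)$-linear.
\end{obs}
\begin{proof}
The vertices of $S'$ cross at most $2k|S'|$ consecutive pairs of an optimal ordering. These pairs cut $K$ into at most $2k|S'|+1$ segments, and $N(x)\cap S'$ is constant on each segment.
\end{proof}

\section{Diameter computation without an ordering}\label{sec:diam}

Our two main results are the following.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$, a deterministic algorithm computes all eccentricities of a split graph, and hence its diameter, in time
\[ \cO\bigl(m+(2+k/d)^{\cO(d)}\,n^{1+\epsilon}\bigr)\ \subseteq\ \cO\bigl(m+2^{\cO(k)}n^{1+\epsilon}\bigr), \]
given only the graph. In particular, quasi linear time suffices if $k=o(\log n)$, or if $d=\cO(1)$ and $k=n^{o(1)}$.
\end{theorem}

\begin{theorem}\label{thm:log}
There is an absolute constant $C$ such that, for every fixed $c\ge2$, all eccentricities of a split graph with $k\le c\log n$ can be computed deterministically in time $\cO(m+n^{2-1/(C\log c)})$, given only the graph.
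\end{theorem}

Both rest on the next statement, which is proved in Sec.~\ref{sec:orders}.

\begin{proposition}\label{prop:orders}
For every $\epsilon\in(0,1]$, in deterministic time $\cO(m+n^{1+\epsilon})$ we can either conclude that $2k+1>n^{\epsilon/5}$, or compute $p=\lceil6\log n\rceil$ orderings $\sigma_1,\dots,\sigma_p$ of $K$ and sets $S_1,\dots,S_p\subseteq S$ such that:
\begin{enumerate}
\item for $v\in S_j$, the set $N(v)$ has at most $8k+1$ maximal intervals in $\sigma_j$, and their endpoints are part of the output;
\item any two vertices of $S$ belong to a common $S_j$.
\end{enumerate}
\end{proposition}

It thus suffices to treat each family $\{N(v)\mid v\in S_j\}$ separately. So we fix an ordering, identify $K$ with $\{1,\dots,|K|\}$, and consider a list $\cF$ of at most $n$ subsets of $K$. Each is given by the endpoints of its at most $t$ maximal intervals. Let $L(A)$ be the set of left endpoints of $A$. The least element of a nonempty intersection $A\cap B$ is a left endpoint of $A$ or of $B$. Hence
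\begin{equation}\label{eq:left}
A\cap B=\emptyset\iff L(A)\cap B=\emptyset\ \text{ and }\ L(B)\cap A=\emptyset .
\end{equation}
We shall express each condition on the right by a polynomial of low degree.

\subsection{Sparse factorizations}

We first recall the divide-and-conquer behind range trees~\cite{Ben80,Mon80,BHM20}, in the form we need. A red point and a blue point form a {\em dominance pair} if the red one is at most the blue one in every coordinate.

\begin{lemma}\label{lem:dom}
Given $M$ red and blue points in $\mathbb Z^D$, in time $2^{\cO(D)}M^{1+\epsilon}$ we can list pairs $(\mathcal R_i,\mathcal B_i)$, each formed by a set of red points and a set of blue points, such that the products $\mathcal R_i\times\mathcal B_i$ partition the dominance pairs.
\end{lemma}
\begin{proof}
If $D=0$, output all red and all blue points as one pair. Otherwise, if $M\le1$, output nothing. In the remaining case, split the points into two halves at the median of the last coordinate, placing red before blue in case of ties. Recurse on each half. Also recurse on the lower red points together with the upper blue points, dropping the last coordinate. An upper red point and a lower blue point never form a dominance pair, so each dominance pair is produced exactly once.

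Let $F(D,h)$ be the largest number of calls that involve a given point when $M\le2^h$. We have $F(D,h)\le1+F(D,h-1)+F(D-1,h)$, and $F=1$ if $D=0$ or $h=0$. So $F(D,h)\le2\binom{D+h}{D}-1$. Each call takes time linear in its number of points. Finally, $\binom{D+h}{D}(1-2^{-\epsilon})^D(2^{-\epsilon})^h\le1$ by the binomial theorem, so $\binom{D+h}{D}\le2^{\cO(D)}2^{\epsilon h}$.
\end{proof}

We use a variable $\xi_x$ for each $x\in K$, and write $\xi_Y=\prod_{y\in Y}\xi_y$. For a polynomial $P$ and a set $B\subseteq K$, let $P(B)$ be the value of $P$ at the indicator vector of $B$. Coefficients are integers modulo a common number of $\cO(\log n)$ bits. A {\em $(t,\ell)$-item} is a pair $(A,P)$, where $A$ is given as a union of at most $t$ maximal intervals and $P$ is a multilinear polynomial of degree at most $\ell$ in at most $t$ variables.

\begin{lemma}\label{lem:factor}
Given two lists $(A_i,P_i)_i$ and $(B_j,Q_j)_j$ of at most $M$ $(t,\ell)$-items, in time $\Lambda(t,\ell)^{\cO(1)}M^{1+\epsilon}$ we can list the nonzero entries of two matrices $U,V$ such that
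\[ (UV^{\top})_{ij}=P_i(B_j)\,Q_j(A_i)\qquad\text{for all }i,j. \]
The row sums of $UV^\top$ can be computed within the same time.
\end{lemma}
\begin{proof}
Let $\Lambda=\Lambda(t,\ell)$, $P_i=\sum_Y\alpha_i(Y)\xi_Y$ and $Q_j=\sum_Z\beta_j(Z)\xi_Z$. Then
\[ P_i(B_j)Q_j(A_i)=\sum_{Y\subseteq B_j,\ Z\subseteq A_i}\alpha_i(Y)\beta_j(Z). \]
We factor the part of this sum with $|Y|=a$ and $|Z|=b$, for each $0\le a,b\le\ell$, and concatenate the columns obtained.

Create a red point of weight $\alpha_i(Y)$ for each choice of an index $i$, a monomial $Y=\{y_1<\dots<y_a\}$ of $P_i$, and a nondecreasing sequence $I_1,\dots,I_b$ of maximal intervals of $A_i$. Likewise, create a blue point of weight $\beta_j(Z)$ for each $j$, each monomial $Z=\{z_1<\dots<z_b\}$ of $Q_j$, and each nondecreasing sequence $J_1,\dots,J_a$ of maximal intervals of $B_j$. By Lemma~\ref{lem:Lambda}, there are at most $2M\Lambda^6$ points. Say that a red and a blue point {\em match} if
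\[ \min J_e\le y_e\le\max J_e\quad(1\le e\le a),\qquad \min I_f\le z_f\le\max I_f\quad(1\le f\le b). \]
For given $i,j,Y,Z$, there is exactly one matching pair if $Y\subseteq B_j$ and $Z\subseteq A_i$, and none otherwise.

Each of these $2a+2b\le4\ell$ inequalities compares a number attached to the red point with a number attached to the blue point. Take these numbers as coordinates, negating both where necessary. The matching pairs become the dominance pairs, and we apply Lemma~\ref{lem:dom}. Each pair $(\mathcal R,\mathcal B)$ that it returns gives one column. In row $i$ of $U$, this column holds the total weight of the points of $\mathcal R$ created for $i$. In row $j$ of $V$, it holds the total weight of the points of $\mathcal B$ created for $j$.

Then $(UV^\top)_{ij}$ is the sum, over the matching pairs created for $i$ and $j$, of the product of their weights, as required. The time is $(\ell+1)^22^{\cO(\ell)}(M\Lambda^6)^{1+\epsilon}=\Lambda^{\cO(1)}M^{1+\epsilon}$. The row sums are given by $U(V^\top\mathbf 1)$.
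\end{proof}

\subsection{The general case}

The test $L(A)\cap B=\emptyset$ has degree $|L(A)|$ if $B$ is arbitrary. But we only need it for $B\in\cF$, and there the VC-dimension bounds the degree.

\begin{lemma}\label{lem:degree}
Let $\cF$ have VC-dimension at most $d$, where $d$ is not given. In time $\Lambda(t,d)^{\cO(1)}n^{1+\epsilon}$ we can compute an integer $1\le\ell\le d$ and, for every $A\in\cF$, a multilinear polynomial $P_A$ modulo $n+1$ with the following properties. It has degree at most $\ell$ and uses only the variables of $L(A)$. For every $B\in\cF$, the value $P_A(B)$ is $1$ if $L(A)\cap B=\emptyset$, and $0$ otherwise.
\end{lemma}
\begin{proof}
We try $\ell=1,2,\dots$ in turn. For every $A\in\cF$, every $Y\subseteq L(A)$ of size $\ell+1$ and every $Y'\subseteq Y$, let
\[ \Pi_{Y,Y'}=\prod_{y\in Y'}\xi_y\prod_{y\in Y\setminus Y'}(1-\xi_y). \]
Its value at $B$ is $1$ if $B\cap Y=Y'$, and $0$ otherwise. Apply Lemma~\ref{lem:factor} to the $(t,\ell+1)$-items $(A,\Pi_{Y,Y'})$ on one side, and $(B,1)$ for $B\in\cF$ on the other. There are at most $n\Lambda(t,\ell)^{\cO(1)}$ items. The row sums count the sets $B\in\cF$ with $B\cap Y=Y'$. These counts are at most $n$, so we learn them exactly. We stop as soon as every $Y$ has a subset $Y'$ with count zero. Since no set of size $d+1$ is shattered, we stop with $\ell\le d$.

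For each $Y$, fix such a subset $Y'$. Then $\Pi_{Y,Y'}$ vanishes on $\cF$. It equals $\pm(\xi_Y-R_Y)$, where $R_Y$ is multilinear, has degree at most $\ell$, and uses only variables of $Y$. So $\xi_Y$ and $R_Y$ agree on $\cF$.

To compute $P_A$, start from the constant $1$. For each $y\in L(A)$ in turn, multiply by $1-\xi_y$, and then replace every monomial $\xi_Y$ of degree $\ell+1$ by $R_Y$. After each step the polynomial has degree at most $\ell$ and involves only the variables already processed. In particular it stays multilinear. The final polynomial agrees on $\cF$ with $\prod_{y\in L(A)}(1-\xi_y)$.

There are at most $t$ steps for each $A$, each handling at most $2^{\ell+2}\binom{t+\ell}{\ell}$ terms. The time bound follows from Lemma~\ref{lem:Lambda}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:orders}. If it concludes that $2k+1>n^{\epsilon/5}$, we compare all pairs of neighbourhoods in time $\cO(n^3)$. This is within $(k+2)^{\cO(1)}\le\Lambda(k,d)^{\cO(1)}$.

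Otherwise, fix $j$ and let $\cF$ be the list of sets $N(v)$, $v\in S_j$, under the ordering $\sigma_j$. Its VC-dimension is at most $d$, and the largest number $t$ of intervals of its members is at most $9k$. Compute the polynomials $P_A$ of Lemma~\ref{lem:degree}, and apply Lemma~\ref{lem:factor} with the items $(A,P_A)$ on both sides. By~\eqref{eq:left}, the product $P_A(B)P_B(A)$ is $1$ if $A\cap B=\emptyset$, and $0$ otherwise. So the row sum of $A$ is the number of members of $\cF$ disjoint from $A$. This number is at most $n$ and is therefore known exactly.\footnote{If $\Lambda(t,\ell)$ ever exceeds $n$, we switch to the $\cO(n^3)$-time algorithm, which is then within the claimed bound. Thus words of $\cO(\log n)$ bits suffice.}

By the second property in Proposition~\ref{prop:orders}, a vertex $v$ is remote if and only if its count is positive for some $j$ with $v\in S_j$. Each $j$ takes time $\Lambda(9k,d)^{\cO(1)}n^{1+\epsilon}=\Lambda(k,d)^{\cO(1)}n^{1+\epsilon}$. We absorb the factor $p=\cO(\log n)$ by halving $\epsilon$, and conclude with Observation~\ref{obs:remote} and Lemma~\ref{lem:Lambda}.
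\end{proof}

\subsection{The logarithmic case}

When $k=\Theta(\log n)$, degree $d$ may be too large. We use instead polynomials of degree a small multiple of $\log n$, built as in~\cite{CW16} from a small-bias space~\cite{AGHP92}. They yield gap tests that can be added up over groups of sets. We need the following result.

\begin{proposition}[Coppersmith~\cite{Cop82}]\label{prop:cop}
An $M\times M^{0.17}$ matrix and an $M^{0.17}\times M$ matrix with integer entries of $\cO(\log M)$ bits can be multiplied in time $M^{2+o(1)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We may assume that $n$ is large in terms of $c$. Then Proposition~\ref{prop:orders}, with $\epsilon=1/2$, returns orderings. As before, it suffices to treat one list $\cF$, with $t=\lfloor9c\log n\rfloor$, and to decide for each $A\in\cF$ whether some $B\in\cF$ is disjoint from it. For a constant $\delta\in(0,1/20]$ to be chosen below, put
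\[ a=\lceil\delta\log n\rceil,\qquad q=2^a,\qquad \ell=5a,\qquad s=\lfloor(q-1)/t\rfloor\ge1 . \]

{\em The polynomials.}
Construct the field $\mathbb F_q$ by brute force, and view it as $\mathbb F_2^a$ with the standard inner product. For $A\in\cF$ with $L(A)=\{y_0,y_1,\dots\}$, define the integer polynomial
\[ \chi_A=\sum_{u,w\in\mathbb F_q}\ \prod_{i\,:\,\langle u^i,w\rangle=1}(1-2\xi_{y_i}), \]
where $u^0=1$. Given $B$, let $g(u)=\sum_{i:\,y_i\in B}u^i$. Then
\[ \chi_A(B)=\sum_{u,w}(-1)^{\langle g(u),w\rangle}=q\cdot|\{u\in\mathbb F_q\mid g(u)=0\}| . \]
If $L(A)\cap B=\emptyset$, this equals $q^2$. Otherwise $g$ is a nonzero polynomial of degree less than $t$, and $0\le\chi_A(B)\le tq$.

Split $\cF$ into at most $\lceil n/s\rceil$ groups of size at most $s$. For $A\in\cF$ and a group $\mathcal G$, let
\[ \Sigma(A,\mathcal G)=\sum_{B\in\mathcal G}\chi_A(B)\chi_B(A). \]
If some $B\in\mathcal G$ is disjoint from $A$, then $\Sigma(A,\mathcal G)\ge q^4$. If none is, then~\eqref{eq:left} gives $\Sigma(A,\mathcal G)\le stq^3<q^4$. In both cases $0\le\Sigma(A,\mathcal G)\le sq^4<2^\ell$. So it suffices to compute all these sums modulo $2^\ell$.

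{\em The factorization.}
In $\chi_A$, the coefficient of each monomial of degree $e$ is divisible by $2^e$. Hence, modulo $2^\ell$, the pair $(A,\chi_A)$ is a $(t,\ell)$-item. Its coefficients can be computed from the definition in time $q^2\Lambda^{\cO(1)}=\Lambda^{\cO(1)}$, where $\Lambda=\Lambda(t,\ell)$. Apply Lemma~\ref{lem:factor}, with $\epsilon=1/100$, to these items on both sides. We have
\[ \log\Lambda=\ell\log(2+t/\ell)=\cO\bigl(\delta\log(c/\delta)\bigr)\log n, \]
with an absolute implied constant. Choose $\delta=1/(C'\log c)$ for a large enough absolute constant $C'$. Then the time spent so far on $\cF$, and thus the number of nonzero entries of $U$ and $V$, is $\cO(n^{1.02})$. Add up the rows of $V$ within each group to get a matrix $W$. The sums $\Sigma(A,\mathcal G)$ are, modulo $2^\ell$, the entries of $UW^\top$.

{\em The product.}
We separate dense columns from sparse ones, as in~\cite{YZ05}. A column is {\em heavy} if it has more than $n^{0.9}$ nonzero entries in $W$. The other columns are handled entry by entry, in time $\cO(n^{1.92}+n^2/s)$. There are $\cO(n^{0.12})$ heavy columns. Let $M=\lceil n/s\rceil=\Omega(n^{0.95})$, so that their number is at most $M^{0.17}$. Cutting $U$ into $s$ blocks of at most $M$ rows, their contribution is given by $s$ applications of Proposition~\ref{prop:cop}. This takes time $n^{2+o(1)}/s=n^{2-\delta+o(1)}$.

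Over all $p$ lists, the total time is $\cO(m+n^{2-\delta/2})$.
\end{proof}

\subsection{Lower bounds}

The OV conjecture states that for every $\epsilon>0$ there is a $c$ with the following property: given two lists of $M$ vectors in $\{0,1\}^{c\log M}$, one cannot decide in time $\cO(M^{2-\epsilon})$ whether some vector of the first list is orthogonal to some vector of the second.

Recall the usual reduction~\cite{BCH16}. The clique consists of the coordinates and two extra vertices, one per list. Each vector becomes a stable vertex, adjacent to its nonzero coordinates and to the extra vertex of its list. The diameter is three if and only if there is an orthogonal pair, and $k\le c\log M+2$. So, under the conjecture, the exponent in Theorem~\ref{thm:log} must tend to $2$ as $c$ grows, and no truly subquadratic algorithm handles $k=\omega(\log n)$. Grouping the coordinates into blocks shows that the exponent in Theorem~\ref{thm:main} also has the right order.

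\begin{theorem}\label{thm:lower}
Under the OV conjecture, the diameter of split graphs cannot be computed in time $f(d)\,k^{\phi(d)}(n+m)^{2-\epsilon}$, for any $\epsilon>0$, any function $f$ and any $\phi(d)=o(d)$.
\end{theorem}
\begin{proof}
Suppose otherwise. We may assume that $\epsilon\le1$ and that $f$ and $\phi$ are nonnegative and nondecreasing. Take an OV instance of dimension $c\log M$ and a constant integer $g\ge c$. Pad the vectors with zeros and cut each vector $u$ into blocks $u_1,\dots,u_g$ of $b=\lceil(c\log M)/g\rceil$ bits.

The clique consists of two vertices $x_1,x_2$ and of all triples $(i,\alpha,\beta)$, where $1\le i\le g$ and $\alpha,\beta\in\{0,1\}^b$ are not orthogonal. A vector $u$ of the first list becomes a stable vertex adjacent to $x_1$ and to all triples of the form $(i,u_i,\beta)$. A vector $w$ of the second list becomes a stable vertex adjacent to $x_2$ and to all triples of the form $(i,\alpha,w_i)$. The diameter is three if and only if there is an orthogonal pair. Stable vertices have degree at most $g2^b+1$. Hence $k=\cO(M^{c/g})$ and $n+m=\cO(M^{1+c/g})$.

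Among the triples with a given $i$, every neighbourhood is a row (fixed $\alpha$) or a column (fixed $\beta$). Suppose that three such triples are shattered. Some neighbourhood contains all three, so they lie in a common row, say. Then a row contains all or none of them, and a column contains at most one. No neighbourhood contains exactly two, a contradiction. Therefore $d\le2g+2$.

The supposed algorithm thus solves the instance in time $\cO(M^e)$, where
\[ e=(c/g)\,\phi(2g+2)+(1+c/g)(2-\epsilon). \]
For every $c$, a large enough $g$ gives $e\le2-\epsilon/2$. This contradicts the conjecture.
\end{proof}

\section{Computing the orderings}\label{sec:orders}

It remains to prove Proposition~\ref{prop:orders}. We first compute a coarse ordering. It serves only to compress the graph, so that minimum spanning trees of the clique can then be computed exactly and quickly.

\subsection{A coarse ordering and two consequences}

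As in~\cite{DK26}, we repeatedly merge clique vertices that a subset of $S$ does not distinguish. Here that subset is chosen greedily in a single pass, and no sampling is needed.

\begin{lemma}\label{lem:coarse}
Let $\gamma\ge1$ and $r\ge2$ be given integers, and let $h=\lceil\log_r n\rceil$. In deterministic time $\cO((n+m)h)$ we can either conclude that $G$ is not $\gamma$-linear, or order $K$ so that every $N(v)$, $v\in S$, has at most $2\gamma rh\lceil\log n\rceil+1$ maximal intervals.
\end{lemma}
\begin{proof}
Let $\theta=\gamma r\lceil\log n\rceil$. We maintain a set $X$, initially $K$, and perform rounds while $|X|\ge2$. For a partition $\cP$ of $X$ and $v\in S$, let
\[ \mu_\cP(v)=\sum_{P\in\cP}\min\{|P\cap N(v)|,\ |P\setminus N(v)|\}. \]
This quantity cannot increase when $\cP$ is refined.

A round starts with $\cP=\{X\}$ and scans $S$ once. Whenever the current vertex $v$ has $\mu_\cP(v)>\theta$, we {\em select} it and split each part $P$ into $P\cap N(v)$ and $P\setminus N(v)$, discarding empty parts. This makes $\mu_\cP(v)$ zero. With standard partition refinement~\cite{PT87}, the test and the split take time $\cO(1+|N(v)|)$. At the end of the scan, $\mu_\cP(v)\le\theta$ for all $v\in S$.

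Consider the potential $\sum_{P\in\cP}|P|\log|P|$. It starts at $|X|\log|X|$ and stays nonnegative. Splitting $P$ into $P_1,P_2$ with $|P_1|\le|P_2|$ lowers it by at least $|P_1|\log(|P|/|P_1|)\ge|P_1|$. So each selection lowers it by more than $\theta$, and at most $|X|/(\gamma r)$ vertices are selected. The final parts are the classes of $X$ with the same neighbours among the selected vertices. Hence, if $G$ is $\gamma$-linear, then $|\cP|\le\max\{1,|X|/r\}$. If this inequality fails, we stop and report it.

Otherwise, we link the vertices of each part by an arbitrary path. An edge of such a path that is crossed by $v$ has an end on the smaller side of its part. So $v$ crosses at most $2\mu_\cP(v)\le2\theta$ of the new edges. We keep one vertex of each part as the new set $X$, which ends the round.

After at most $h$ rounds $|X|=1$, and the paths form a spanning tree $T$ of $K$ with $\cross_T(v)\le2\theta h$ for all $v$. Lemma~\ref{lem:dfs} and~\eqref{eq:cross} finish the proof.
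\end{proof}

The endpoints of all intervals can then be listed in time $\cO(n+m)$ by bucket sorting. The case $r=2$ has two direct consequences. The first gives new quasi linear-time subclasses.

\begin{corollary}
Consider a class of split graphs in which, for every $\eta>0$, there is a constant $c_\eta$ with $\pi(S')\le c_\eta|S'|^{1+\eta}$ for all nonempty $S'\subseteq S$. On this class, all eccentricities can be computed in quasi linear time.
\end{corollary}
\begin{proof}
Each graph of the class is $\lceil c_\eta n^\eta\rceil$-linear for every $\eta$, so $k=n^{o(1)}$ by Lemma~\ref{lem:coarse}. If $d\ge2$, label the elements of a shattered set of size $d$ by distinct strings of $\lceil\log d\rceil$ bits. For each position, some stable vertex is adjacent to exactly those elements whose bit is $1$. These vertices distinguish all $d$ elements, so $d\le c_1\lceil\log d\rceil^2$. Thus $d=\cO(1)$, and Theorem~\ref{thm:main} applies.
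\end{proof}

The second concerns complements. Given an ordering of $S$ showing that the complement of $G$ is $t$-clique-interval, the diameter of $G$ can be computed in time $\cO(t|E|)$~\cite[Theorem~3]{DHV21}. The case without an ordering was also left open there.

\begin{corollary}
If the complement of $G$ is $k'$-clique-interval, then the diameter of $G$ can be computed in deterministic time $\cO(k'|E|\log^2n)$, given only the graph.
\end{corollary}
\begin{proof}
Observation~\ref{obs:linear} and Lemma~\ref{lem:coarse} involve only the edges between $K$ and $S$, so we may exchange the two sides. In some ordering of $S$, each $N(x)\cap S$, $x\in K$, has at most $k'+1$ intervals. We run Lemma~\ref{lem:coarse} with $r=2$ and $\gamma=1,2,4,\dots$, and it succeeds for some $\gamma=\cO(k')$. This gives an ordering with $t=\cO(k'\log^2n)$, to which we apply the cited theorem.
\end{proof}

\subsection{From a coarse ordering to a few good ones}

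For weights $\omega\colon S\to\mathbb Z_{>0}$, let $\lambda_\omega(x,y)$ be the total weight of the stable vertices that cross the pair $\{x,y\}\subseteq K$. The length of a tree $T$ on $K$ under $\lambda_\omega$ is $\sum_{v}\omega(v)\cross_T(v)$.

\begin{lemma}\label{lem:mst}
Suppose that each $N(v)$ is given as a union of at most $t$ maximal intervals of some ordering, and that the weights have $\cO(\log n)$ bits. Then a minimum spanning tree of $K$ under $\lambda_\omega$ can be computed in time $\cO(nt^2\log^2n)$.
\end{lemma}
\begin{proof}
Identify $K$ with $\{1,\dots,|K|\}$. We run Bor\r{u}vka's algorithm, breaking ties between pairs lexicographically. For a fixed $x$, this rule favours the pair $\{x,y\}$ with the smaller $y$. There are $\cO(\log n)$ phases. In each phase the vertices are coloured by their current components, and it suffices to find for every $x$ a nearest vertex of another colour.

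We sweep $x$ from left to right while maintaining the array $y\mapsto\lambda_\omega(x,y)$. We start at a fictitious position $x=0$ that lies in no neighbourhood. The initial array is obtained by adding $\omega(v)$ on each interval of each $N(v)$. When $x$ enters $N(v)$, we add $-\omega(v)$ on the intervals of $N(v)$ and $\omega(v)$ on the intervals of its complement. When $x$ leaves $N(v)$, we undo this. Each $v$ causes at most $2t$ events, and each event causes at most $2t+1$ range additions. So a sweep makes $\cO(nt^2)$ range additions.

The array is stored in a balanced binary tree with an offset at each node. The value of a leaf is the sum of the offsets on its path to the root. Each node also stores two leaves of its subtree, with their values counted from that node down: the best leaf, and the best leaf whose colour differs from that of the first, if there is one. These two entries are computed in constant time from those of the children. So a range addition takes time $\cO(\log n)$. One of the two entries at the root is the nearest vertex to $x$ of another colour. A phase therefore takes time $\cO(nt^2\log n)$.
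\end{proof}

A minimum spanning tree is only good for most stable vertices. Reweighting takes care of the others.

\begin{proof}[Proof of Proposition~\ref{prop:orders}]
Apply Lemma~\ref{lem:coarse} with $\gamma=r=\lceil n^{\epsilon/5}\rceil$. Here $h\le\lceil5/\epsilon\rceil$, so the time is $\cO(n+m)$. If $G$ is not $\gamma$-linear, then $2k+1>n^{\epsilon/5}$ by Observation~\ref{obs:linear}. Otherwise we get an ordering $\sigma_0$ with at most $t=\cO(n^{2\epsilon/5}\log n)$ intervals per neighbourhood. Note that $k\le t$.

Start with all weights equal to $1$. For $j=1,\dots,p$, do the following.
\begin{itemize}
\item Compute a minimum spanning tree under $\lambda_\omega$ by Lemma~\ref{lem:mst}, and let $\sigma_j$ be a depth-first preorder of it.
\item Compute the weighted mean $\kappa=\sum_v\omega(v)\cross_{\sigma_j}(v)/\omega(S)$, and let $S_j=\{v\in S\mid\cross_{\sigma_j}(v)\le4\kappa\}$.
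\item Double the weight of each vertex outside $S_j$.
\end{itemize}

{\em First property.}
By~\eqref{eq:cross}, an optimal ordering of $K$ is a spanning path of length at most $2k\,\omega(S)$, whatever the weights are. The minimum spanning tree is no longer than this path. So $\kappa\le4k$ by Lemma~\ref{lem:dfs}. Every $v\in S_j$ thus has $\cross_{\sigma_j}(v)\le16k$, and hence at most $8k+1$ intervals.

{\em Second property.}
By Markov's inequality, $\omega(S\setminus S_j)\le\omega(S)/4$ in round $j$. So the total weight grows by a factor of at most $5/4$ per round. If $v$ lies outside $b$ of the sets $S_j$, its final weight satisfies $2^b\le n(5/4)^p$. Hence
\[ b\le\log n+p\log(5/4)\le p/6+0.33\,p<p/2 . \]
Every vertex belongs to more than half of the sets $S_j$, so any two vertices belong to a common one.

{\em Running time.}
The weights are at most $2^p=\cO(n^6)$, so Lemma~\ref{lem:mst} applies. To avoid reading the graph again in each round, we represent every consecutive pair of $\sigma_j$ by a point in the plane, whose coordinates are the positions of its two vertices in $\sigma_0$. The pairs crossed by $v$ are the points in at most $2t(t+1)$ disjoint rectangles. Each rectangle is the product, in either order, of an interval of $N(v)$ and an interval of its complement.

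A two-dimensional range tree~\cite{Ben80}, built in time $\cO(n\log^2 n)$, counts the points of a rectangle in time $\cO(\log^2n)$ and lists them in constant extra time per point. Counting gives all the values $\cross_{\sigma_j}(v)$. For $v\in S_j$, we list and sort the at most $16t$ crossed pairs. Together with the adjacency of $v$ to the first vertex of $\sigma_j$, they give the endpoints of $N(v)$.

Each round thus takes time $\cO(nt^2\log^2n)$. All rounds together take time $\cO(n^{1+4\epsilon/5}\log^5n)=\cO(n^{1+\epsilon})$.
\end{proof}

\section{Open problems}

Our algorithms do not produce a single ordering that is good for all stable vertices. {\em Can one compute in quasi linear time an ordering with $f(k)$ intervals per neighbourhood, for some function $f$?} We also do not know whether time $f(k)\cdot(n+m)$ is achievable, even when an ordering is given. Finally, Theorem~\ref{thm:main} does not settle the question of~\cite{DHV21} on split graphs of bounded interval number. Their VC-dimension is bounded, but the bound in~\cite{DHV21} on their clique-interval number is polynomial in $n$.

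\end{document}
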